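\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\title{A short proof of the intermediate subalgebra theorem\\ for weakly compact actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\eL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\op}{\mathrm{op}}

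\begin{document}

\maketitle

\begin{abstract}
\noindent Chifan and Flood proved that if a non-inner amenable group $G$ acts weakly compactly on an abelian tracial von Neumann algebra $\A$, then every von Neumann algebra between $\eL(G)$ and $\A\rtimes G$ is the crossed product of an invariant subalgebra of $\A$. We give a short proof. It computes a single limit in two ways, and uses only the definitions of the two hypotheses and the Powers--St\o rmer inequality. The argument also applies when $\A$ is not abelian.
\end{abstract}

\section*{Introduction}

Let $G\curvearrowright(\A,\tau)$ be a trace-preserving action of a discrete group on an abelian von Neumann algebra. Each $G$-invariant von Neumann subalgebra $\B\subseteq\A$ produces a chain of inclusions
\[
\eL(G)\subseteq\B\rtimes G\subseteq\A\rtimes G.
\]
The Galois problem for $\eL(G)\subseteq\A\rtimes G$ asks when this construction accounts for all the intermediate algebras. For $\A=L^\infty(X)$, a positive answer means that they correspond exactly to the factors of $G\curvearrowright X$.

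\vskip 0.05in
\noindent For compact ergodic actions of icc groups, a positive answer was given by Chifan--Das \cite{CD20}; see also the independent work of Jiang--Skalski \cite{JS21}. What happens for other actions, in particular distal ones, was asked in \cite{BCCMSW24}. Amrutam--Klisse--Pagliero \cite{AKP26} have treated mixed identity-free groups under a compatibility assumption on the action. The subject of this note is the following theorem of Chifan--Flood \cite[Theorem A]{CF26}.

\begin{introthm}\label{thm:A}
Suppose that $G$ is not inner amenable, that $(\A,\tau)$ is an abelian tracial von Neumann algebra, and that $G\curvearrowright^\sigma(\A,\tau)$ is trace-preserving and weakly compact. If $\Q$ is a von Neumann algebra with $\eL(G)\subseteq\Q\subseteq\A\rtimes G$, then $\B=\Q\cap\A$ is $G$-invariant and $\Q=\B\rtimes G$.
\end{introthm}

\noindent Weak compactness is due to Ozawa--Popa \cite{OP10} and is recalled in Definition \ref{def:wc}. Chifan and Flood apply Theorem \ref{thm:A} to free ergodic distal actions, which are weakly compact by work of Chifan--Peterson (see \cite[Corollary 2.17]{CF26}). They also show that weak compactness cannot be dropped \cite[Theorem C]{CF26}. These two facts are independent of the proof of Theorem \ref{thm:A}, and we neither use nor reprove them.

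\vskip 0.05in
\noindent We take our first step from \cite{CF26}: apply $\mathrm{id}\otimes\E_\Q$ to the net that witnesses weak compactness, and use non-inner amenability on the square roots of the resulting densities $h_n$. The argument of \cite{CF26} then compares the norms of $\E_\Q(a)$ and $\E_{\Q\cap\A}(a)$ for $a\in\A$. It uses a spectral gap inequality for the tensor square of $\A\rtimes G$ (Corollary 1.2 there), converts it into an $L^1$-estimate (Claim 3.2), iterates that estimate with the von Neumann--Halperin theorem on alternating projections (Claim 3.3), and ends with a criterion from \cite{CD20}.

\vskip 0.05in
\noindent Our observation is that it suffices to pair $\E_\Q(a)$ with an element $y$ orthogonal to $\A$. The scalars
\[
\tau\bigl((a\otimes y)h_n\bigr)
\]
tend to $\tau(\E_\Q(a)y)$ by weak compactness, and to $0$ by non-inner amenability. Hence $\E_\Q(\A)\subseteq\A$, from which the theorem is immediate. The two-step spectral gap argument, the $L^1$-estimate, the iteration and the alternating projections theorem are no longer needed. Sections \ref{sec:gap} and \ref{sec:wc} each supply one of the two limits, and Section \ref{sec:proof} compares them. Section \ref{sec:remarks} records two extensions.

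\section{Almost invariant densities}\label{sec:gap}

All traces are faithful normal tracial states, denoted by $\tau$. A \emph{density} is a positive element of $L^1$ with trace one. We write $\E_\Q$ for the trace-preserving conditional expectation onto a von Neumann subalgebra $\Q$. It extends to a positive contraction on $L^1$, and $\tau(x\E_\Q(\xi))=\tau(\E_\Q(x)\xi)$ for bounded $x$ and $\xi\in L^1$. We will use the Powers--St\o rmer inequality (\cite{PS70}; see \cite[Section 2.1]{OP10} for this form): for positive $h,k\in L^1$,
\begin{equation}\label{eq:PS}
\|h^{1/2}-k^{1/2}\|_2^2\leq\|h-k\|_1.
\end{equation}

\noindent Following Effros \cite{Ef75}, we call $G$ \emph{inner amenable} if $G\setminus\{e\}$ carries a conjugation-invariant mean, that is, a conjugation-invariant finitely additive probability measure defined on all subsets. As is well known, this fails exactly when the conjugation representation on $\ell^2(G\setminus\{e\})$ has no almost invariant vectors, which is the form of the hypothesis used in \cite{CF26}.

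\vskip 0.05in
\noindent Consider trace-preserving actions of $G$ on tracial von Neumann algebras $\cP$ and $\A$, both denoted by $\sigma$. (For Theorem \ref{thm:A} we only need $\cP=\A$.) Let $(u_g)_{g\in G}$ be the canonical unitaries of $\A\rtimes G$, and put
\begin{equation}\label{eq:setup}
\M=\A\rtimes G,\qquad\N=\cP\vt\M,\qquad\alpha_g=\sigma_g\otimes\operatorname{Ad}(u_g)\in\operatorname{Aut}(\N,\tau).
\end{equation}

\noindent The next proposition is a form of Effros's argument \cite{Ef75}, which was adapted to crossed products by Choda \cite{Ch82}; compare also \cite{LN13} and \cite[Theorem 1.1]{CF26}.

\begin{prop}\label{prop:gap}
Assume that $G$ is not inner amenable. Let $(h_n)_n\subset L^1(\N)$ be a net of densities such that $\lim_n\|\alpha_g(h_n)-h_n\|_1=0$ for every $g\in G$. Then
\[
\lim_n\tau\bigl((a\otimes y)h_n\bigr)=0\quad\text{for all $a\in\cP$ and all $y\in\M$ with $\E_\A(y)=0$.}
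\]
\end{prop}

\begin{proof}
By \eqref{eq:PS}, the unit vectors $\eta_n=h_n^{1/2}\in L^2(\N)$ satisfy $\lim_n\|\alpha_g(\eta_n)-\eta_n\|_2=0$ for every $g\in G$. For $S\subseteq G$, let $p_S$ be the orthogonal projection of $L^2(\N)$ onto the closed span of
\[
\{c\otimes bu_s\,:\,c\in\cP,\ b\in\A,\ s\in S\}.
\]
Then $m_n(S)=\|p_S\eta_n\|_2^2$ defines a probability measure on $G$. Since $\alpha_g(c\otimes bu_s)=\sigma_g(c)\otimes\sigma_g(b)u_{gsg^{-1}}$, we have $p_S\alpha_g=\alpha_gp_{g^{-1}Sg}$, and therefore
\[
|m_n(g^{-1}Sg)-m_n(S)|=\bigl|\,\|p_S\alpha_g(\eta_n)\|_2^2-\|p_S\eta_n\|_2^2\,\bigr|\leq2\|\alpha_g(\eta_n)-\eta_n\|_2\to0.
\]
So every cluster point of $(m_n)_n$ in the compact space of means on $G$ is conjugation-invariant. Such a mean vanishes on $G\setminus\{e\}$, as otherwise its normalized restriction would make $G$ inner amenable. Writing $p=p_{\{e\}}$, we conclude that
\[
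\|\eta_n-p\eta_n\|_2^2=m_n(G\setminus\{e\})\to0.
\]

\noindent Now let $z=a\otimes y$. As $p$ is the projection onto $L^2(\cP\vt\A)$, we have $pzp=(a\otimes\E_\A(y))p=0$. Hence
\[
|\tau(zh_n)|=|\langle z\eta_n,\eta_n\rangle-\langle zp\eta_n,p\eta_n\rangle|\leq2\|z\|_\infty\|\eta_n-p\eta_n\|_2\to0.\qedhere
\]
\end{proof}

\section{Weakly compact actions}\label{sec:wc}

We use the same $L^1$-version of \cite[Definition 3.1]{OP10} as in \cite[Definition 2.9]{CF26}.

\begin{definition}\label{def:wc}
Let $\A$ be abelian. A trace-preserving action $G\curvearrowright^\sigma(\A,\tau)$ is \emph{weakly compact} if some net of densities $(\xi_n)_n\subset L^1(\A\vt\A)$ has the following properties:
\begin{enumerate}
\item[(i)] $\|(\sigma_g\otimes\sigma_g)(\xi_n)-\xi_n\|_1\to0$ for each $g\in G$;
\item[(ii)] $\|(a\otimes a^*)\xi_n-\xi_n\|_1\to0$ for each unitary $a\in\A$;
\item[(iii)] $\E_{\A\otimes1}(\xi_n)=\E_{1\otimes\A}(\xi_n)=1$ for each $n$.
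\end{enumerate}
\end{definition}

\noindent Conditions (ii) and (iii) enter the proof only through the following standard consequence, which says that the $\xi_n$ approach the diagonal joining.

\begin{lemma}\label{lem:diag}
For all $a,b\in\A$ we have $\lim_n\tau\bigl((a\otimes b)\xi_n\bigr)=\tau(ab)$.
\end{lemma}

\begin{proof}
By linearity we may assume that $a$ is unitary. Then $a\otimes b=(1\otimes ba)(a\otimes a^*)$, while (iii) gives $\tau((1\otimes ba)\xi_n)=\tau(ab)$. Thus, by (ii),
\[
\bigl|\tau\bigl((a\otimes b)\xi_n\bigr)-\tau(ab)\bigr|\leq\|b\|_\infty\|(a\otimes a^*)\xi_n-\xi_n\|_1\to0.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\noindent\emph{Proof of Theorem \ref{thm:A}.} Use the notation \eqref{eq:setup} with $\cP=\A$. Take $(\xi_n)_n$ as in Definition \ref{def:wc}, viewed inside $L^1(\N)$, and define the densities
\[
h_n=\E_{\A\vt\Q}(\xi_n)\in L^1(\N).
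\]
Since $u_g\in\Q$, the automorphism $\alpha_g$ preserves $\A\vt\Q$, so it commutes with $\E_{\A\vt\Q}$. On $\A\vt\A$ it equals $\sigma_g\otimes\sigma_g$. Hence, by (i), for every $g\in G$ we have
\begin{equation}\label{eq:inv}
\|\alpha_g(h_n)-h_n\|_1\leq\|(\sigma_g\otimes\sigma_g)(\xi_n)-\xi_n\|_1\to0.
\end{equation}

\begin{claim}\label{claim}
$\E_\Q(\A)\subseteq\A$.
\end{claim}

\noindent\emph{Proof of Claim \ref{claim}.} Fix $a\in\A$ and $y\in\M$ with $\E_\A(y)=0$. By the definition of $h_n$, and because $\xi_n\in L^1(\A\vt\A)$,
\[
\tau\bigl((a\otimes y)h_n\bigr)=\tau\bigl((a\otimes\E_\Q(y))\xi_n\bigr)=\tau\bigl((a\otimes\E_\A(\E_\Q(y)))\xi_n\bigr).
\]
The left side tends to $0$ by \eqref{eq:inv} and Proposition \ref{prop:gap}. By Lemma \ref{lem:diag}, the right side tends to
\[
\tau\bigl(a\E_\A(\E_\Q(y))\bigr)=\tau\bigl(a\E_\Q(y)\bigr)=\tau\bigl(\E_\Q(a)y\bigr).
\]
So $x=\E_\Q(a)$ satisfies $\tau(xy)=0$ for every such $y$. Taking $y=(x-\E_\A(x))^*$ gives $\|x-\E_\A(x)\|_2^2=0$, that is, $x\in\A$. \hfill$\blacksquare$

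\vskip 0.05in
\noindent The remaining step is the familiar one (cf.\ \cite[Theorem 3.2]{CD20}). Since $\Q$ contains every $u_g$, the algebra $\B=\Q\cap\A$ is $G$-invariant and $\B\rtimes G\subseteq\Q$. By Claim \ref{claim},
\[
\E_\Q(au_g)=\E_\Q(a)u_g\in\B u_g\quad\text{for all $a\in\A$ and $g\in G$.}
\]
The elements $au_g$ span an ultraweakly dense subspace of $\M$ and $\E_\Q$ is normal, so $\Q=\E_\Q(\M)\subseteq\B\rtimes G$. \qed

\section{Two extensions}\label{sec:remarks}

\begin{remark}
The proof of Claim \ref{claim} uses the inclusion $\eL(G)\subseteq\Q$ only to know that $u_g\Q u_g^*=\Q$ for all $g\in G$. So, for $G\curvearrowright\A$ as in Theorem \ref{thm:A}, every von Neumann subalgebra $\Q\subseteq\A\rtimes G$ normalized by the $u_g$ satisfies $\E_\Q(\A)\subseteq\A$. Equivalently, $\E_\Q$ and $\E_\A$ commute. This commuting square condition is studied for invariant subalgebras in \cite{ADJS26}.
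\end{remark}

\begin{remark}
Theorem \ref{thm:A} holds for every tracial von Neumann algebra $\A$, with weak compactness as in \cite[Definition 3.1]{OP10}. After exchanging the tensor factors, that definition provides a net of positive unit vectors $\zeta_n\in L^2(\A^{\op}\vt\A)$ such that
\[
\|(\sigma_g^{\op}\otimes\sigma_g)(\zeta_n)-\zeta_n\|_2\to0,\qquad
\|(a^{\op}\otimes a^*)\zeta_n-\zeta_n\|_2\to0,\qquad
\langle(1\otimes b)\zeta_n,\zeta_n\rangle=\tau(b)
\]
for all $g\in G$, all unitaries $a\in\A$ and all $b\in\A$. Put $\xi_n=\zeta_n^2$. By the Cauchy--Schwarz inequality, $\|(\sigma_g^{\op}\otimes\sigma_g)(\xi_n)-\xi_n\|_1\to0$ and $\|(a^{\op}\otimes a^*)\xi_n-\xi_n\|_1\to0$. The factorization $a^{\op}\otimes b=(1\otimes ba)(a^{\op}\otimes a^*)$ then shows, as in Lemma \ref{lem:diag}, that $\tau((a^{\op}\otimes b)\xi_n)\to\tau(ab)$ for all $a,b\in\A$. Section \ref{sec:proof} now applies word for word, with $\cP=\A^{\op}$ and with $a^{\op}$ in the first tensor factor.
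\end{remark}

\begin{thebibliography}{BCCMSW24}

\bibitem[ADJS26]{ADJS26} T.~Amrutam, A.~Dudko, Y.~Jiang and A.~Skalski, \emph{Invariant von Neumann subalgebras of crossed products and tensor products}, arXiv:2610.19023.

\bibitem[AKP26]{AKP26} T.~Amrutam, M.~Klisse and M.~Pagliero, \emph{Inner $\mathrm C^*$-selfless groups}, arXiv:2610.40198.

\bibitem[BCCMSW24]{BCCMSW24} J.~Bannon, J.~Cameron, I.~Chifan, K.~Mukherjee, R.~Smith and A.~Wiggins, \emph{Quasinormalizers in crossed products of von Neumann algebras}, Adv. Math. (2024).

\bibitem[CD20]{CD20} I.~Chifan and S.~Das, \emph{Rigidity results for von Neumann algebras arising from mixing extensions of profinite actions of groups on probability spaces}, Math. Ann. \textbf{378} (2020), 907--950.

\bibitem[CF26]{CF26} I.~Chifan and Z.~Flood, \emph{Intermediate subalgebras of cross-product von Neumann algebras arising from weakly compact actions}, arXiv:2610.33320.

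\bibitem[Ch82]{Ch82} M.~Choda, \emph{Inner amenability and fullness}, Proc. Amer. Math. Soc. \textbf{86} (1982), 663--666.

\bibitem[Ef75]{Ef75} E.~G.~Effros, \emph{Property $\Gamma$ and inner amenability}, Proc. Amer. Math. Soc. \textbf{47} (1975), 483--486.

\bibitem[JS21]{JS21} Y.~Jiang and A.~Skalski, \emph{Maximal subgroups and von Neumann subalgebras with the Haagerup property}, Groups Geom. Dyn. \textbf{15} (2021), 849--892.

\bibitem[LN13]{LN13} H.~Li and C.-K.~Ng, \emph{Spectral gap actions and invariant states}, arXiv:1304.7051.

\bibitem[OP10]{OP10} N.~Ozawa and S.~Popa, \emph{On a class of $\mathrm{II}_1$ factors with at most one Cartan subalgebra}, Ann. of Math. (2) \textbf{172} (2010), 713--749.

\bibitem[PS70]{PS70} R.~T.~Powers and E.~St\o rmer, \emph{Free states of the canonical anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970), 1--33.

\end{thebibliography}

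\end{document}
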